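# Universal tower of impurity-bound states in topological superfluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a two-dimensional spin-orbit coupled superfluid whose gap is attained at nonzero momentum. We prove that a non-magnetic or magnetic impurity of any strength, size and shape binds infinitely many Bogoliubov quasiparticles. For star-shaped impurities the levels approach the gap edge according to a universal law, in which the impurity enters only through its logarithmic capacity. The angular momenta of the levels give a necessary and sufficient test for the topological phase. At weak pairing the levels lie a finite fraction of the gap below its edge, and are insensitive to a local depletion of the order parameter. For the chiral $p$-wave superfluid we prove that a repulsive impurity of any strength and shape binds a state if and only if the superfluid is topological.

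---

An impurity is the simplest local probe of a superfluid, and it is natural to ask whether it can detect topology. Hu, Jiang, Pu, Chen and Liu [1] solved numerically the self-consistent Bogoliubov-de Gennes (BdG) equation of a trapped Rashba gas. In the topological phase, strong point-like impurities of either type produced a level near $\Delta^2/E_F$, which they proposed as a universal signature. Their non-magnetic level appeared only above a threshold strength, and universality was lost at finite impurity width.

Later calculations confirmed that non-magnetic impurities bind states in such systems [2], but found energies that depend on material parameters [3]. On-site impurities have been related to topology through zeros of the local Green's function [4] and through interference patterns [5]. There are also counterexamples to the mere presence of a bound state as a test [6]. Separately, a ring of energy minima is known to give infinitely many levels below the continuum for attractive potentials [7], with known weak-coupling asymptotics [8]. Higher partial-wave levels also occur in superconductors [9]. The results of Refs. [7,8] do not cover a strong impurity in a superfluid. Its levels lie in an interior gap, and the perturbation has no sign, because a potential that repels particles attracts holes.

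In this Letter we establish a form of universality that needs neither strong scattering nor zero width (Theorem 1), and an exact impurity test for topology (Theorem 2). We then find the depth of the levels at weak pairing (Theorem 3), and show that a shrinking repulsive impurity retains no mid-gap level (Theorem 4). Finally, we prove the equivalence of binding and topology for chiral $p$-wave pairing (Theorem 5). We work in the infinite plane and do not solve the gap equation. Theorems 1 and 3 instead hold for every pair field in a stated class.

***BdG Hamiltonian and its gap edge.*** — Set $\hbar=1$ and the atomic mass to $1/2$. In the basis $(\psi_\uparrow,\psi_\downarrow,\psi_\downarrow^\dagger,-\psi_\uparrow^\dagger)$, after a spin rotation about $z$, the untrapped model of Ref. [1] is $H=H_0+W(\mathbf r)$ with

$$H_0(\mathbf k)=(\xi+\lambda\,\mathbf k\cdot\boldsymbol\sigma)\tau_z-h\sigma_z+\Delta\tau_x,\qquad \xi=k^2-\mu, \tag{1}$$

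and $\lambda,h,\Delta>0$. An impurity of strength $V\ne0$ and profile $w\ge0$ contributes $VwM$ to $W$. Here $M=\tau_z$ for a non-magnetic impurity and $M=\sigma_z$ for a magnetic one.

The superfluid is topological for $h>h_c=\sqrt{\mu^2+\Delta^2}$ [10]. We assume $h\neq h_c$ and $\mu>-h$. This covers the whole topological phase and the whole BCS side of the trivial phase.

The positive bands are given by

$$\epsilon_{1,2}^2=\xi^2+b^2+\Delta^2\mp2S,\qquad b^2=h^2+\lambda^2k^2,\qquad S=\sqrt{b^2\xi^2+h^2\Delta^2}. \tag{2}$$

The gap is $E_g=\min_k\epsilon_1>0$, and $\epsilon_1(0)=|h-h_c|$. Since $\mu>-h$, there is a momentum with $\xi=b$. There $S>b^2$, so $E_g<\Delta$.

We call $E_g<\epsilon_1(0)$ the *ring regime*. It includes all parameters with $|h-h_c|\ge\Delta$, and hence weak pairing whenever $\mu\ne h$.

Let $k_0$ be the minimizing momentum. The normalized eigenvector at polar angle $\theta$ on the ring is $\chi_\uparrow+e^{i\theta}\chi_\downarrow$, where the constant spinors $\chi_{\uparrow,\downarrow}$ have $\sigma_z=\pm1$. Define their charges

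$$A=\chi_\uparrow^\dagger\tau_z\chi_\uparrow,\qquad B=\chi_\downarrow^\dagger\tau_z\chi_\downarrow .$$

**Lemma 1.** *In the ring regime:*

*(i) $k_0$ is unique and $\epsilon''\equiv\epsilon_1''(k_0)>0$.*

*(ii) $AB<0$.*

*(iii) $|B|>|A|$ in the topological phase, and $|B|<|A|$ in the trivial phase.*

*(iv) $A>0$ in the topological phase, and $A<0$ in the trivial phase with $\mu\ge0$.*

*Proof.* Put $z=k^2$, $D=\Delta^2-E_g^2>0$ and $Q(z)=\xi^2-b^2+D$. By Eq. (2),

$$P(z)\equiv(\epsilon_1^2-E_g^2)(\epsilon_2^2-E_g^2)=Q(z)^2+4\lambda^2Dz-4h^2E_g^2 . \tag{3}$$

This monic quartic is nonnegative for $z\ge0$ and vanishes at $z_0=k_0^2$. A second minimum, or a degenerate one, would make $P=\tilde Q^2$ for a monic quadratic $\tilde Q$. Then $(\tilde Q-Q)(\tilde Q+Q)$ would have degree one, which is impossible. This proves (i).

Let $Q_0$ and $\xi_0$ be the values at $z_0$. The conditions $P=P'=0$ give

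$$|Q_0|<2hE_g,\qquad Q_0\,(2\xi_0-\lambda^2)=-2\lambda^2D . \tag{4}$$

The last two terms of Eq. (3) increase with $z$ and sum to $-Q_0^2<0$ at $z_0$. Since $P\ge0$, $Q$ cannot vanish on $[0,z_0]$. Hence $Q_0$ has the sign of $Q(0)=h_c^2-h^2-E_g^2$. This is negative for $h>h_c$. It is positive for $h<h_c$, because then $E_g<h_c-h$. So $Q_0<0$ exactly in the topological phase.

The Hellmann-Feynman theorem gives

$$E_g\langle\tau_z\rangle=\xi_0\Big(1-\frac{b^2}{S}\Big),\qquad E_g\langle\sigma_z\rangle=-h\Big(1-\frac{\xi_0^2+\Delta^2}{S}\Big).$$

The identity $\{H_0,\sigma_z\tau_z\}=2\xi\sigma_z-2h\tau_z$ then yields $\langle\sigma_z\tau_z\rangle=h\xi_0/S$. Since $Q_0=2(S-b^2)$,

$$A=\frac{\xi_0\,(Q_0+2hE_g)}{4SE_g},\qquad B=\frac{\xi_0\,(Q_0-2hE_g)}{4SE_g}. \tag{5}$$

Here $\xi_0\ne0$, because $d\epsilon_1^2/dz=\lambda^2$ at $\xi=0$. Equations (4) and (5) prove (ii) and (iii), and show that $A$ has the sign of $\xi_0$.

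In the topological phase, Eq. (4) gives $2\xi_0>\lambda^2$. In the trivial phase it gives $2\xi_0<\lambda^2$. Suppose in the latter case that $\mu\ge0$ and $\xi_0>0$. Then Eq. (4) implies $Q_0>2D$, whereas $b^2>\lambda^2\xi_0>\xi_0^2$ implies $Q_0<D$. This contradiction proves (iv). ∎

Write $\alpha=\chi_\uparrow^\dagger M\chi_\uparrow$ and $\beta=\chi_\downarrow^\dagger M\chi_\downarrow$. For a non-magnetic impurity $(\alpha,\beta)=(A,B)$. For a magnetic one $(\alpha,\beta)=(|\chi_\uparrow|^2,-|\chi_\downarrow|^2)$. In both cases $\alpha\beta<0$, so the impurity always attracts one of the two components.

***Emergence of a universal tower.*** — Our first result holds at every impurity strength.

**Theorem 1.** *Assume the ring regime. Let $W$ be bounded, Hermitian and compactly supported.*

*(a) Suppose that in some half-plane $W=VwM$, with $w\geq 0$ not almost everywhere zero there. Outside this half-plane $W$ is arbitrary. Then $H$ has infinitely many levels $0<E_1\le E_2\le\dots<E_g$.*

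*(b) Let $\Omega=\{r<\rho(\varphi)\}$, with $\rho$ continuous and positive. Let $w$ vanish outside $\Omega$, be nonincreasing along rays, and have a positive lower bound on each compact subset of $\Omega$. Let $W=VwM+W_1$, with $W_1$ supported in a compact subset of $\Omega$. Then*

$$\lim_{n\to\infty}\,n\,(E_g-E_n)^{1/(4n)}=\frac e2\,k_0\,\mathrm{cap}(\overline\Omega). \tag{6}$$

Here $\mathrm{cap}$ is the logarithmic capacity. It equals the radius for a disc and the mean of the semi-axes for an ellipse. The right side of Eq. (6) does not depend on the strength or sign of the impurity, on whether it is magnetic, or on its profile. It is also independent of $W_1$, which may describe any distortion of the pair field inside the impurity.

Theorem 1 also holds in the ring regime of the trivial phase. What separates the phases is the handedness of the tower. A round impurity conserves $j=-i\partial_\varphi+\sigma_z/2$. Define

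$$w_l=\int d^2r\,w(r)J_l(k_0r)^2,$$

and set $C_j=A$ for $j>0$ and $C_j=B$ for $j<0$.

**Theorem 2.** *Let $W=Vw(r)\tau_z$, where $w\ge0$ is bounded, nonzero, and either compactly supported or Gaussian.*

*(a) Assume the ring regime, and fix any $V\ne0$. For all large $|j|$, channel $j$ has exactly one level in $(0,E_g)$ if $VC_j<0$, and none otherwise. Its distance from $E_g$ is*

$$\delta_j=\frac{k_0^2V^2C_j^2\,w_{|j|-1/2}^2}{2\epsilon''}\,[1+o(1)] . \tag{7}$$

*The potentials $\pm V$ thus bind towers of opposite handedness, and as $j\to+\infty$,*

$$\frac{\delta_{-j}}{\delta_j}\to\frac{B^2}{A^2}. \tag{8}$$

*This limit is independent of the impurity. It exceeds one if and only if the superfluid is topological. For $\mu\ge0$ one sign suffices: the tower of a repulsive impurity has $j<0$ if and only if the superfluid is topological.*

*(b) Let $w$ be a Gaussian of any width, and let $|V|$ be sufficiently small. Assume either the ring regime, or that $\mu\ne0$ and the gap is attained only at a nondegenerate minimum at $k=0$. Then the lowest positive level produced by the two potentials $\pm V$ has $j<0$ if and only if the superfluid is topological.*

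***Origin of the tower.*** — We first reduce the counting of levels to a problem on the ring. Such a reduction is familiar at weak coupling [8]. Here compactness takes the place of a small parameter.

Factor $W=Y\mathcal UY$, where $\mathcal U$ is a bounded matrix function and $Y\ge0$ is a bounded scalar function with $\int Y^2(1+r^2)\,d^2r<\infty$. The waves at the gap edge are

$$\Psi_c=\sum_{m\in\mathbb Z}c_m\,(Z_m\chi_\uparrow+iZ_{m+1}\chi_\downarrow),\qquad Z_m=J_m(k_0r)e^{im\varphi}.$$

Term $m$ has $j=m+\frac12$. The map $\Gamma c=Y\Psi_c$ is compact from $\ell^2$ to $L^2$.

The spectrum of $H$ in the gap is discrete. Fix $E_*\in(0,E_g)$ that is not a level, and let $N(\delta)$ count the levels in $(E_*,E_g-\delta)$.

**Lemma 2.** *There is a function $\gamma(\delta)\sim\sqrt{2\epsilon''\delta}/k_0$ as $\delta\to0$ with the following property. For $0<\eta<1$, let $N_\pm(\delta)$ count the eigenvalues of $\Gamma^\dagger(\mathcal U\pm\eta)\Gamma$ below $-(1\pm\eta)\gamma(\delta)$. Then*

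$$N_+(\delta)-n_\eta\le N(\delta)\le N_-(\delta)+n_\eta, \tag{9}$$

*with $n_\eta$ finite and independent of $\delta$. For a round impurity, Eq. (9) holds with $n_\eta=0$ in each channel of sufficiently large $|j|$.*

*Proof.* Let $G=(H-E_*)^{-1}$, $G_0=(H_0-E_*)^{-1}$ and $s=E_g-\delta-E_*$. Then

$$G=G_0-G_0Y\mathcal TYG_0,\qquad \mathcal T=\mathcal U-\mathcal UYGY\mathcal U,$$

and $\mathcal T-\mathcal U$ is compact. The number $N(\delta)$ is the largest dimension of a subspace on which $1/s-G$ is negative. On the vector $(H_0-E_*)\phi$, this quadratic form equals

$$\langle\phi,L_\delta\phi\rangle+\langle Y\phi,\mathcal TY\phi\rangle,\qquad L_\delta=\frac{(H_0-E_*)^2}{s}-(H_0-E_*). \tag{10}$$

We have $L_\delta\ge L_0\ge0$. By Lemma 1(i), the symbol of $L_0$ is comparable to $(k-k_0)^2$ on the band $\epsilon_1$ near the ring. Elsewhere it is comparable to $(1+k^2)^2$.

Let $\phi_1(k,\theta)$ be the Fourier amplitude of $\phi$ in that band. Define $c=c(\phi)$ by

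$$\int_{k_0/2}^{3k_0/2}\phi_1(k,\theta)\,k\,dk=\sum_m i^{-m}c_me^{im\theta}.$$

By the Cauchy-Schwarz inequality, the minimum of $\langle\phi,L_\delta\phi\rangle$ at fixed $c$ is $\gamma\|c\|^2$, where

$$\frac{2\pi}{\gamma(\delta)}=\int_{k_0/2}^{3k_0/2}\frac{s\,k\,dk}{(\epsilon_1-E_*)(\epsilon_1-E_g+\delta)}\sim\pi k_0\sqrt{\frac2{\epsilon''\delta}} .$$

Now write $Y\phi=\Gamma c+K\phi$. In $K$, each plane wave of that band near the ring has its value at $k=k_0$ subtracted. The kernel of $KL_0^{-1/2}$ is therefore bounded by $CY(\mathbf r)(1+r)/(1+k^2)$, so this operator is Hilbert-Schmidt.

A compact operator has arbitrarily small norm on a suitable subspace of finite codimension. Applying this to $KL_0^{-1/2}$ and to $\mathcal T-\mathcal U$ gives

$$\big|\langle Y\phi,\mathcal TY\phi\rangle-\langle\Gamma c,\mathcal U\Gamma c\rangle\big|\le\eta\|\Gamma c\|^2+\eta\langle\phi,L_\delta\phi\rangle \tag{11}$$

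on a subspace of finite codimension $n_\eta$, the same for all $\delta$. Insert Eq. (11) in Eq. (10) and minimize at fixed $c$. This gives Eq. (9).

For a round impurity the two compact operators commute with rotations. Their norms in channel $j$ therefore tend to zero, and Eq. (11) holds in the whole channel for large $|j|$. ∎

*Proof of Theorem 1(a).* Rotate so that the half-plane is $x>x_0$. Take $Y=\sqrt w$ there, and let $Y$ be the indicator of the support of $W$ elsewhere. Put $\zeta=x+iy$. For $c_m=\omega^m$, the Bessel generating function gives the evanescent wave

$$\Psi=(\chi_\uparrow+i\omega^{-1}\chi_\downarrow)\exp\Big[\frac{k_0}{2}\big(\omega\zeta-\omega^{-1}\bar\zeta\big)\Big]. \tag{12}$$

The series converges locally uniformly, so $v=Y\Psi/\|Y\Psi\|$ lies in the closure of the range of $\Gamma$.

Take $\omega=t$ or $\omega=-1/t$, with $t\to+\infty$. In both cases the exponential has modulus $\exp[k_0(t-1/t)x/2]$. Thus $v$ concentrates on the rightmost line touching the support of $Y$, and tends weakly to zero. Its spinor tends to the direction of $\chi_\uparrow$ in the first case and of $\chi_\downarrow$ in the second. Hence

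$$\langle v,\mathcal Uv\rangle\to \frac{V\alpha}{|\chi_\uparrow|^2}\quad\text{or}\quad\frac{V\beta}{|\chi_\downarrow|^2}.$$

One of these limits is negative. Choose $\eta$ smaller than its modulus.

By weak convergence, we can select any finite number of these vectors with arbitrarily small mutual matrix elements of $\mathcal U+\eta$. So $\Gamma^\dagger(\mathcal U+\eta)\Gamma$ has infinitely many negative eigenvalues. Since $\gamma\to0$, Eq. (9) gives $N(\delta)\to\infty$. ∎

*Proof of Theorem 1(b).* Take $Y=\sqrt w$, and write $\|p\|_w=\|Yp\|$. We pass to holomorphic functions and use polynomial approximation. Capacity enters the splitting of Landau levels in a similar way [11]. Define

$$p=\sum_{l\ge0}c_l\frac{(k_0\zeta/2)^l}{l!},\qquad q=\sum_{l\ge0}c_{-l-1}\frac{(-k_0\bar\zeta/2)^l}{l!}.$$

Vekua's formula [12], which can be checked on power series, reads

$$\sum_{l\ge0}c_lZ_l=p(\zeta)-\int_0^1p(t\zeta)\,\partial_tJ_0\big(k_0r\sqrt{1-t}\big)\,dt .$$

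The same formula gives $\sum_{l\ge0}c_lZ_{l+1}$ when $p$ is replaced by $(k_0\zeta/2)\int_0^1p(t\zeta)\,dt$. The terms with $m<0$ are expressed likewise through $q$.

Every operator $p\mapsto\int_0^1a(\zeta,t)p(t\zeta)\,dt$ with bounded $a$ is compact on holomorphic functions in the norm $\|\cdot\|_w$. Indeed, the monotonicity of $w$ gives $\|p(t\,\cdot)\|_w\le\|p\|_w/t$, so the part $t>t_0$ has norm $O(1-t_0)$. The part $t\le t_0$ samples $p$ on a compact subset of $\Omega$, and is compact by Montel's theorem. The contribution of $W_1$ is compact for the same reason.

Consequently $\Gamma c=Y(p\chi_\uparrow+iq\chi_\downarrow)$ up to a compact operator acting on $(p,q)$. Up to a compact form,

$$\langle\Gamma c,(\mathcal U\pm\eta)\Gamma c\rangle=(V\alpha\pm\eta|\chi_\uparrow|^2)\|p\|_w^2+(V\beta\pm\eta|\chi_\downarrow|^2)\|q\|_w^2 .$$

Suppose $V\alpha<0<V\beta$. In the other case, interchange $p$ and $q$. Fix a small $\eta$. On a subspace of finite codimension, both forms are at least $-C\|p\|_w^2$, and they are at most $-\|p\|_w^2/C$ when $q=0$.

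Let $s_n$ be the singular values of the map $(c_l)_{l\ge0}\mapsto Yp$. Lemma 2 and the min-max principle give, for some constants $C,n_0$ and all large $n$,

$$C^{-1}s_{n+n_0}^4\le E_g-E_n\le Cs_{n-n_0}^4. \tag{13}$$

It remains to estimate $s_n$. We use two classical facts about a compact set $X$ of positive capacity [13].

- A polynomial of degree at most $n$ obeys $|p(\zeta)|\le e^{ng_X(\zeta)}\max_X|p|$, where $g_X(\zeta)=\ln(|\zeta|/\mathrm{cap}X)+o(1)$ at infinity.
- The monic polynomial $T_n$ of degree $n$ with least maximum modulus on $X$ has its zeros in the convex hull of $X$, and $(\max_X|T_n|)^{1/n}\to\mathrm{cap}X$.

Write $\mathsf c=\mathrm{cap}(\overline\Omega)$. For a lower bound, take $\deg p\le n$ and $X=t\overline\Omega$ with $t<1$. Then $\max_X|p|\le C_t\|p\|_w$. On a fixed large circle $|\zeta|=L$, the first fact gives $|p|\le C_t(L/t^2\mathsf c)^n\|p\|_w$. Cauchy's estimate and $l!\,(n-l)!\le n!$ yield

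$$\sum_{l\le n}|c_l|\le C_t\,e^{k_0L/2}\,n!\,\Big(\frac{2}{k_0t^2\mathsf c}\Big)^n\|p\|_w .$$

Hence $s_{n+1}\ge C_t'\,(k_0t^2\mathsf c/2)^n/n!$.

For an upper bound, take $X=\overline\Omega$ and interpolate $p$ at the zeros of $T_n$. This is an approximation of rank at most $n$. By Hermite's formula its error is

$$\frac{T_n(\zeta)}{2\pi i}\oint\frac{p(\zeta')\,d\zeta'}{T_n(\zeta')(\zeta'-\zeta)} .$$

On the contour $|\zeta'|=2n/k_0$ we have $|p|\le e^n\|c\|$ and $|T_n|\ge(2n/k_0)^n/C$. Hence $s_{n+1}\le C(ek_0/2n)^n\max_X|T_n|$.

Letting $n\to\infty$ and then $t\to1$ gives $ns_n^{1/n}\to ek_0\mathsf c/2$. With Eq. (13), this is Eq. (6). ∎

*Proof of Theorem 2.* Take $Y=\sqrt w$. In channel $j=m+\frac12$ there is a single coefficient $c_m$, and

$$\langle\Gamma c,\mathcal U\Gamma c\rangle=Vt_j|c_m|^2,\qquad t_j=Aw_m+Bw_{m+1}.$$

Also $\|\Gamma c\|^2\le(w_m+w_{m+1})|c_m|^2$ and $w_{-l}=w_l$.

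We have $w_{l+1}/w_l\to0$ as $l\to+\infty$. For compact support this follows from $J_{l+1}/J_l\to0$, uniformly on bounded intervals. For $w=e^{-r^2/d^2}/\pi d^2$ it follows from $w_l=e^{-a}I_l(a)$, where $a=k_0^2d^2/2$.

Thus $t_j\sim C_jw_{|j|-1/2}$. By Lemma 2 with arbitrarily small $\eta$, a channel of large $|j|$ has a level exactly when $VC_j<0$. That level is unique, and $\gamma(\delta_j)\sim|Vt_j|$. This is Eq. (7). Lemma 1(iii) and (iv) complete the proof of (a).

For (b), $\mathcal T=V\tau_z+O(V^2)$. For small $|V|$, Eq. (11) therefore holds for all $\phi$, with $\eta|V|$ in place of the first $\eta$.

In the ring regime it follows that the larger of the binding energies for $\pm V$ in channel $j$ is $k_0^2V^2[t_j^2+o(1)]/2\epsilon''$, uniformly in $j$ as $V\to0$. For $j=l+\frac12>0$,

$$t_{-j}^2-t_j^2=(B^2-A^2)(w_l^2-w_{l+1}^2).$$

Since $I_l>I_{l+1}$, the largest $t_j^2$ occurs at negative $j$ exactly when $|B|>|A|$.

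If the minimum is at $k=0$, repeat the reduction with $\Psi_c=c\chi_0$. Here $\chi_0$ is the eigenvector at $k=0$, and $c=\int_{k<1}\phi_1\,d^2k/2\pi$ in a smooth, rotationally covariant gauge. The Hilbert-Schmidt bound is unchanged, and $\gamma$ now vanishes as $1/\ln(1/\delta)$. From Eq. (1),

$$\big(\sigma_z,\ \chi_0^\dagger\tau_z\chi_0\big)=\begin{cases}(+1,\,-\mu/h_c),&h<h_c,\\(-1,\,+\mu/h_c),&h>h_c.\end{cases} \tag{14}$$

So exactly one of $\pm V$ binds a positive level, and that level has $j=\sigma_z/2$. ∎

***Depth of the levels.*** — The high members of the tower are very shallow. At weak pairing, however, the binding energies remain a finite fraction of the gap, and a local depletion of the order parameter does not affect them.

**Theorem 3.** *Fix $|\mu|<h$. Fix $W$ as in Theorem 1(a), commuting with $\tau_z$, and exclude a discrete set of values of its overall strength. There are infinitely many distinct angles $\vartheta_n\in(0,\pi)$, determined by the normal state, such that for each $n$ the operator $H$ has a level at*

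$$E=E_g\,[\cos\vartheta_n+o(1)]\qquad(\Delta\to0). \tag{15}$$

*The same holds, with the same angles, for any complex pair field obeying $|\Delta(\mathbf r)-\Delta|\le\Delta\,g_\Delta(r)$. Here $g_\Delta$ is uniformly bounded, vanishes at infinity, and satisfies $g_\Delta(s/\Delta)\to0$ as $\Delta\to0$ for every $s>0$.*

The last condition says that the pair field heals over a distance short compared with the coherence length. Formulas like Eq. (15) are known from quasiclassical and scattering treatments of Andreev levels [14]. We supply an error estimate and show that infinitely many nontrivial angles occur.

*Proof.* At $\Delta=0$, $H=\mathrm{diag}(\mathsf H_+,-\mathsf H_-)$ and $\mathcal U=\mathrm{diag}(\mathcal U_+,-\mathcal U_-)$. The free parts of $\mathsf H_\pm$ are $\xi+\lambda\mathbf k\cdot\boldsymbol\sigma\mp h\sigma_z$. They share a single Fermi circle $k_F$, with velocity $v_F>0$ and spinors

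$$n_+=(\cos\nu,\,-e^{i\theta}\sin\nu),\qquad n_-=(\sin\nu,\,-e^{i\theta}\cos\nu),\qquad\cos2\nu=h/b .$$

The pairing amplitude between these spinors is $\Delta'=\Delta\sin2\nu$. Degenerate perturbation theory gives $E_g/\Delta'\to1$.

Let $G_\pm$ be the free outgoing Green's functions at zero energy. They consist of Hankel functions of $k_Fr$ and exponentially decaying terms. The operators $YG_\pm Y$ are compact. So $\mathcal T_\pm=\mathcal U_\pm(1+YG_\pm Y\mathcal U_\pm)^{-1}$ exist outside a discrete set of strengths, and differ from $\mathcal U_\pm$ by compact operators.

The unitary scattering matrices are

$$\mathcal S_\pm=1-i(k_F/v_F)\,\Gamma_\pm^\dagger\mathcal T_\pm\Gamma_\pm,$$

where $\Gamma_\pm$ are built like $\Gamma$ from $n_\pm$. Hence $\mathcal S_+-\mathcal S_-$ is proportional to $\Gamma^\dagger(\mathcal U+\text{compact})\Gamma$, with $\Gamma$ built from $(n_+,n_-)/\sqrt2$.

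For this spinor, $\alpha=h/2b$ in the non-magnetic case and $\alpha=1/2$ in the magnetic case. The waves (12) tend weakly to zero while their expectation of $\mathcal U$ does not. Therefore $\mathcal S_+-\mathcal S_-$ has infinite rank. The unitary $\mathcal S_-^{-1}\mathcal S_+$ differs from $1$ by a compact operator, so it has infinitely many distinct eigenvalues $e^{2i\vartheta_n}\ne1$.

Take an eigenvector with eigenvalue $e^{2i\vartheta}\neq 1$. It is a smooth function of angle, because $\mathcal S_\pm-1$ have smooth kernels. Let $u_\pm$ solve $\mathsf H_\pm u_\pm=0$ with this incoming amplitude. Set

$$\psi=e^{-\kappa\sqrt{1+r^2}}\,(u_+,\,e^{i\vartheta}u_-),\qquad E=\Delta'\cos\vartheta,\qquad\kappa v_F=\Delta'\sin\vartheta .$$

Then $\|\psi\|^2$ is of order $1/\Delta$.

At large $r$, $u_\pm$ and their gradients are circular waves $r^{-1/2}e^{\pm ik_Fr}$, up to $O(r^{-3/2})$. For uniform $\Delta$, the vector $(H-E)\psi$ therefore consists of damped circular waves of amplitude $O(\Delta)$ and a remainder of norm $O(\Delta)$.

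The ratio of hole to particle amplitude in $\psi$ is $e^{-i\vartheta}$ in the outgoing wave and $e^{i\vartheta}$ in the incoming wave. The components of the residual waves along the Fermi spinors are thus proportional to

$$\begin{pmatrix}\pm i\kappa v_F-E&\Delta'\\ \Delta'&\mp i\kappa v_F-E\end{pmatrix}\begin{pmatrix}1\\ e^{\mp i\vartheta}\end{pmatrix}=0 .$$

On the remaining components, the normal-state matrix $H_0(\pm k_F\hat{\mathbf r})$ is invertible. We cancel them by adding to $\psi$ damped circular waves of amplitude $O(\Delta)$, cut off near the impurity. The new error is $O(\Delta r^{-3/2}+\Delta^2r^{-1/2})e^{-\kappa r}$, whose norm is $O(\Delta)$. Hence $\|(H-E)\psi\|/\|\psi\|=O(\Delta^{3/2})$.

A nonuniform pair field adds to this ratio at most

$$C\Delta\Big(\kappa+\kappa\int_0^\infty g_\Delta^2e^{-2\kappa r}dr\Big)^{1/2}=o(\Delta),$$

by dominated convergence. So $H$ has spectrum within $o(\Delta)$ of $E$. This spectrum lies inside the gap, and is therefore a bound state. ∎

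***Loss of the bound state.*** — A strong impurity does not retain a mid-gap level as it shrinks to a point.

**Theorem 4.** *Let $W=U\tau_z$, with $U\ge0$ bounded and supported in $r<R$.*

*(a) For each $E'<E_g$ there is an $R_0$, independent of $U$, such that $H$ has no level in $[-E',E']$ when $R<R_0$.*

*(b) Let $h>h_c$ and $\mu>0$, with the gap attained only at $k=0$. Then there is an $R_0$, independent of $U$, such that $H$ has no level anywhere in the gap when $R<R_0$.*

Part (a) reflects the zero capacity of a point, as for Schrödinger operators [15]. At uniform pair field, the saturation energy of a repulsive delta potential must therefore depend on the short-distance cutoff. The case in (b) occurs just above the transition. It shows that Theorem 1 cannot be extended to the whole topological phase.

*Proof.* With $Y=\sqrt U$, an energy $E$ in the gap is a level exactly when

$$\mathcal M(E)=\tau_z+Y(H_0-E)^{-1}Y \tag{16}$$

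is not invertible. Put $g=(1-\nabla^2)^{-1}$ and $F=Y(1+YgY)^{-1/2}$. Then $\mathcal M$ is congruent to $\tau_z+F^\dagger G'F$, where $G'=(H_0-E)^{-1}-\tau_zg$ has symbol $O(k^{-3})$.

Since $\|g^{1/2}F\|\le1$, momenta $k>\Lambda$ contribute at most $C/\Lambda$ to $\|F^\dagger G'F\|$. For the other momenta we use

$$\|F^\dagger f\|^2=\min_u\big\{\|u\|_{H^1}^2+\|Y(f-u)\|^2\big\}\le\frac{C\,\|f\|_{C^1(r\le1)}^2}{\ln(1/R)} . \tag{17}$$

The bound follows by taking $u=f\min\{1,\ln r/\ln R\}$ for $r<1$, and $u=0$ elsewhere. Apply it to the plane waves with $k<\Lambda$. Letting $R\to0$ and then $\Lambda\to\infty$ gives $\|F^\dagger G'F\|\to0$, uniformly in $U$ and in $|E|\le E'$. This proves (a).

In case (b),

$$\frac{d\epsilon_1^2}{d(k^2)}\Big|_{0}=2\mu\Big(\frac h{h_c}-1\Big)+\lambda^2\Big(1-\frac{\mu^2}{hh_c}\Big)>0 .$$

In the bands $\pm\epsilon_1$, replace each wave with $k<1$ by its value at $k=0$. The difference is $O(k)$, and $k/(\epsilon_1-E_g)$ is integrable near the origin. By Eq. (17), uniformly over the whole gap,

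$$\tau_z+F^\dagger G'F=\tau_z+a_+v_+v_+^\dagger-a_-v_-v_-^\dagger+o(1),\qquad a_\pm\ge0 .$$

By Eq. (14) and particle-hole symmetry, the unit vectors $v_\pm$ have opposite $\sigma_z$, and $v_\pm^\dagger\tau_zv_\pm=\pm\mu/h_c$. The rank-one inversion formula then bounds the inverse of the leading operator by $1+h_c/\mu$, for all $a_\pm\ge0$. So $\mathcal M(E)$ is invertible for small $R$. ∎

***Experimental signature.*** — Near the center of a round impurity, the spin-up and spin-down particle amplitudes in channel $j$ behave as $r^{|j-1/2|}$ and $r^{|j+1/2|}$. Spin-resolved local spectroscopy can therefore read the sign of $j$. For $|j|=1/2$, only one spin is visible at the center.

In the ring regime with $\mu\ge0$, the tower of a repulsive impurity has its minority-spin component innermost exactly when the superfluid is topological. A trap and finite resolution will leave only the deepest levels visible, and these are the subject of Theorems 2(b) and 3. Theorem 2 assumes a uniform pair field, so it applies most directly to proximity-induced pairing.

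***Application to chiral p-wave superfluids.*** — For spinless chiral pairing, binding itself is an exact test. Consider

$$H=(k^2-\mu+U)\tau_z+u\,(k_x\tau_x+k_y\tau_y),\qquad u>0,\quad\mu\ne0,$$

which is topological for $\mu>0$ [16]. Bound states of point impurities in such models are well known [4,17]. The next result covers every shape and strength.

**Theorem 5.** *Let $U\ge0$ be bounded, compactly supported and nonzero. Then $H$ has a level in the gap if and only if $\mu>0$.*

*Proof.* For $\mu<0$ the gap is $|\mu|$. The inequality $\mathrm{Re}\langle\tau_z\psi,H\psi\rangle\ge|\mu|\,\|\psi\|^2$ excludes any level in it.

For $\mu>u^2/2$ there is a nondegenerate ring minimum at $k_0^2=\mu-u^2/2$. The particle and hole components play the roles of $\chi_\uparrow$ and $\chi_\downarrow$, with $\alpha>0>\beta$. The proof of Theorem 1 applies unchanged.

For $0<\mu\le u^2/2$ the gap is $\mu$. At $E=\mu-\delta$,

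$$(H_0-E)^{-1}=\frac1{\mathcal D}\begin{pmatrix}k^2-\delta&u(k_x-ik_y)\\u(k_x+ik_y)&2\mu-\delta-k^2\end{pmatrix},$$

where $\mathcal D=k^4+(u^2-2\mu)k^2+\delta(2\mu-\delta)$. Let $I=\int d^2k/\mathcal D$. As $\delta\to0$, we have $I\to\infty$ and $\delta I\to0$.

Evaluate the form (16) on vectors $(f,tY)$, with $f\in L^2$ and $t\in\mathbb C$.

- The particle term is at least $(1-C\delta I)\|f\|^2$.
- The hole term is at least $(I/C-C)|t|^2$, since $\int U>0$.
- The off-diagonal symbol is odd in $\mathbf k$. The cross term is therefore at most $C|t|\,\|f\|\int d^2k\,k\min(1,k)/\mathcal D$.

The last integral is bounded if $u^2>2\mu$ and is $O(\ln I)$ if $u^2=2\mu$. In both cases it is $o(\sqrt I)$. For small $\delta$, $\mathcal M(E)$ is thus positive on all nonzero vectors $(f,tY)$. By particle-hole symmetry, $\mathcal M(-E)$ is negative on all nonzero vectors $(tY,f)$.

Restrict both components to an $n$-dimensional subspace of $L^2$ containing $Y$. The resulting $2n\times2n$ matrix has at least $n+1$ positive eigenvalues at $E$, and at least $n+1$ negative eigenvalues at $-E$. It is therefore singular at some intermediate energy.

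As these subspaces exhaust $L^2$, the compact part of Eq. (16) is approximated in norm, uniformly on $[-E,E]$. Hence $\mathcal M$ fails to be invertible at a limit point of those energies. That point is a level. ∎

***Conclusion.*** — When the gap of a Rashba superfluid lies on a ring, impurities bind without a threshold. They bind an infinite tower, whose law (6) is the same for magnetic and non-magnetic scatterers of every strength. The topological phase is identified by the handedness of the levels in the Rashba superfluid, and by their existence at a repulsive impurity in the chiral $p$-wave superfluid. We have not shown that the fully self-consistent pair field meets the healing condition of Theorem 3. Its long-range tail could also alter the shallowest levels.
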